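\documentclass[10pt,aps,prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Unstable modes of charged nonminimally coupled scalar fields
in the spacetime of thin shells and other static charged bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a massless scalar field with arbitrary electric charge $e$ and curvature coupling $\xi$ is unstable in the spacetime of a static horizonless body of any shape and charge $Q$. If the electrostatic potential has one sign, or if certain static solutions are absent, the number of growing modes equals the Morse index of the static energy, even when this index is infinite. There are then infinitely many growing modes whenever $|eQ|>1/2$, whatever the coupling and the interior. For spherical shells we count the modes of each multipole exactly. The dominant energy condition guarantees stability on all such shells precisely when $e=0$ and $0\le\xi\le[\sqrt2\ln(1+\sqrt2)]^{-1}\approx0.802$.
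\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A regular static spacetime can make the vacuum fluctuations of a nonminimally coupled scalar field grow exponentially~\cite{lv}. This ``vacuum awakening effect'' has been studied for neutron stars~\cite{lmv}, spheroidal and rotating shells~\cite{shells} and, recently, pairs of shells around a black hole~\cite{kaminaga}. Santiago {\em et al.}~\cite{santiago} found the instability threshold of a neutral massless field in the spacetime of a charged spherical shell. They concluded that such a shell must violate the dominant energy condition in order to destabilize the conformally coupled field.

In those analyses the squared frequencies are eigenvalues of a self-adjoint operator. This is no longer so if the field is itself charged. Complex frequencies may then appear~\cite{ssw}, by a mechanism akin to the ergoregion instability~\cite{ergo}, but a negative energy need not imply that they do. When the energy has a finite number $n$ of negative directions, the theory of Pontryagin spaces bounds the number of growing modes by $n$, the deficit being due to real eigenfrequencies~\cite{kg,linzeng}. That theory does not cover a massless field in a strong Coulomb tail, for which $n=\infty$. The closest result that we know in this regime is due to Aharony {\em et al.}~\cite{aharony}. By separating variables in flat spacetime, they found an infinite tower of growing modes in an exact Coulomb field cut off by a boundary condition on a small sphere. Static charged fields outside reflecting spheres were studied by Hod~\cite{hod}.

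Here we extend the stability analysis of Ref.~\cite{santiago} to every value of the field charge and to static bodies without symmetry. Under a mild hypothesis we prove that the number of growing modes is exactly $n$, whether $n$ is finite or infinite. The infinite case is the main difficulty. For spherical shells this gives the complete stability diagram, of which the diagram of Ref.~\cite{santiago} is the section $e=0$. On that section we also replace the conclusion about $\xi=1/6$ by the sharp interval of couplings.

Section~\ref{sec:spacetime} describes the backgrounds. In Sec.~\ref{sec:count} we count the growing modes in general, and in Sec.~\ref{sec:shells} we apply the count to spherical shells. Section~\ref{sec:vacuum} deals with the growth of quantum fluctuations, and Sec.~\ref{sec:conclusions} contains our conclusions. We use signature $(-+++)$ and Gaussian units with $c=\hbar=G=1$.

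\section{Static charged bodies and shells}
\label{sec:spacetime}

We consider on $\mathbb R\times\mathbb R^3$ a line element and an electromagnetic potential
\begin{equation}
ds^2=-N^2dt^2+h_{ij}dx^idx^j,\qquad A=-U\,dt,
\label{metric}
\end{equation}
with $N>0$, $h_{ij}$ and $U$ independent of $t$. These functions are Lipschitz continuous. They are smooth up to each side of finitely many disjoint smooth closed surfaces (thin shells), which may be absent. The scalar curvature $R$ is then a bounded function plus terms $\gamma\,\delta(\ell)$, where $\ell$ is the proper distance to a shell and $\gamma$ is bounded. At large $r=|x|$ we require
\begin{equation}
N-1,\ h_{ij}-\delta_{ij}=O(r^{-1}),\quad U=\frac Qr+O(r^{-2}),
\label{falloff}
\end{equation}
where each of the first two derivatives gains a factor $r^{-1}$. Thus $R=O(r^{-3})$. We assume no spatial symmetry, field equations or energy conditions.

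The spherical shell of Ref.~\cite{santiago}, with mass $M$, charge $Q$ and radius $\mathsf R$, belongs to this class. Outside it, $N^2=1/h_{rr}=f(r)$ and $U=Q/r$, where
\begin{equation}
\Delta(r)\equiv r^2f(r)=r^2-2Mr+Q^2 .
\end{equation}
Inside it, space is flat and $N$ and $U$ are constant. It is convenient to use the parameters
\begin{equation}
s\equiv f(\mathsf R)^{1/2},\qquad w\equiv(1-M/\mathsf R)/s ,
\end{equation}
in terms of which
\begin{gather}
Q^2/\mathsf R^2=1+s^2-2sw,\quad M^2-Q^2=\mathsf R^2s^2(w^2-1),
\nonumber\\
\Delta(\mathsf R+\mathsf Rsy)=\mathsf R^2s^2(y^2+2wy+1).
\label{sw}
\end{gather}
A static shell exists when $s>0$, $w>-1$ and $1+s^2\ge2sw$. Its surface density, pressure and curvature coefficient are~\cite{santiago}
\begin{equation}
\rho_S=\frac{1-s}{4\pi\mathsf R},\quad p_S=\frac{w-1}{8\pi\mathsf R},\quad
\gamma=\frac{2(2-s-w)}{\mathsf R}.
\end{equation}
The dominant energy condition, $|p_S|\le\rho_S$, is therefore
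\begin{equation}
2s-1\le w\le3-2s .
\label{dec}
\end{equation}

\section{Counting the growing modes}
\label{sec:count}

A massless scalar field with charge $e$ obeys
\begin{equation}
-(\nabla_\alpha-ieA_\alpha)(\nabla^\alpha-ieA^\alpha)\Phi+\xi R\Phi=0 .
\end{equation}
Let $K\equiv eU$, let $dV$ be the volume element of $h_{ij}$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $\mathcal H=L^2(\mathbb R^3,N^{-1}dV)$. The field equation becomes
\begin{equation}
\partial_t^2\Phi+2iK\partial_t\Phi+H\Phi=0,
\label{wave}
\end{equation}
where $H$ is the self-adjoint operator defined by the {\em static energy}
\begin{equation}
E[\psi]=\int\!\Big(N|\nabla\psi|^2+\xi NR|\psi|^2-\frac{K^2}{N}|\psi|^2\Big)dV
\label{E}
\end{equation}
on the Sobolev space $H^1$. This definition includes the junction conditions. Below, $\mathcal B$ denotes a sufficiently large ball, and $c$, $C$ denote positive constants. By the trace inequality, the shell terms of $E$ are bounded by $\epsilon\int_{\mathcal B}|\partial\psi|^2+C_\epsilon\int_{\mathcal B}|\psi|^2$ for every $\epsilon>0$. Hence $E$ is closed and bounded below. The total energy $\|\partial_t\Phi\|^2+E[\Phi]$ is conserved.

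A mode $e^{-i\omega t}\psi$ solves Eq.~(\ref{wave}) when $P(\omega)\psi=0$, where
\begin{equation}
P(\omega)\equiv H+2\omega K-\omega^2 .
\end{equation}
Let $\mathcal G$ be the space of solutions that are finite sums of terms $t^ke^{-i\omega t}\psi$ with $\mathrm{Im}\,\omega>0$ and $\psi\in D(H)$. Its dimension $\mathcal N$ is the number of growing modes, counted with algebraic multiplicity. Let $n$ be the Morse index of $E$, i.e., the supremum of the dimensions of the subspaces on which $E$ is negative definite.

\medskip
\noindent{\bf Counting theorem:} {\em Suppose that at least one of the following holds.}
\begin{enumerate}
\item[(i)] {\em $K$ does not change sign.}
\item[(ii)] {\em Equation~(\ref{wave}) has no nonzero static solution $\psi\in H^1_{\rm loc}$ with $\int(1+r)^{-1}|\psi|^2dV<\infty$.}
\end{enumerate}
{\em Then, for every $\xi$,}
\begin{equation}
\mathcal N=n .
\label{main}
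\end{equation}
{\em This number is finite if $|eQ|<1/2$ and infinite if $|eQ|>1/2$.}
\medskip

Condition (i) holds for all the spherical shells. By the maximum principle for Gauss's law, it also holds for any body whose charge density has one sign. If $n=0$, energy conservation bounds $\|\partial_t\Phi\|$, so no finite-energy solution grows exponentially. We then call the field stable.

The rest of this section proves the theorem. Complex conjugation of $\Phi$ reverses the sign of $K$ and preserves $\mathcal N$ and $n$. We may thus take $K\ge0$ in case (i) and $eQ\ge0$ in case (ii).

\medskip
\noindent{\bf Negative spectrum of $H$:} The Lieb-Thirring and Cwikel-Lieb-Rozenblum inequalities~\cite{lt} state that, for $V\ge0$ and $p\ge0$, the negative eigenvalues of $-\partial^2-V$ on $\mathbb R^3$ obey $\sum_j|\lambda_j|^p\le C_p\int V^{p+3/2}d^3x$. The trace inequality and Eq.~(\ref{falloff}) give
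\begin{equation}
E[\psi]\ge c\int|\partial\psi|^2d^3x-C\int\frac{|\psi|^2}{(1+r)^2}\,d^3x .
\label{compare}
\end{equation}
The norm of $\mathcal H$ is equivalent to the Euclidean $L^2$ norm. By the min-max principle, the negative spectrum of $H$ therefore consists of $n$ eigenvalues $\lambda_1\le\lambda_2\le\dots$, with
\begin{equation}
\sum_j|\lambda_j|^p<\infty\quad\text{for every }p>0 .
\label{summable}
\end{equation}

Let $|eQ|<1/2$. Hardy's inequality gives $E[\psi]\ge c\int|\partial\psi|^2$ for functions supported at large enough $r$. Take a smooth partition $\chi_1^2+\chi_2^2=1$ with $\chi_2$ supported there and $\chi_1$ supported in $\mathcal B$. Since
$$
E[\psi]=\sum_{k=1,2}\Big(E[\chi_k\psi]-\int N|\nabla\chi_k|^2|\psi|^2dV\Big),
$$
the weight $(1+r)^{-2}$ in Eq.~(\ref{compare}) can be replaced by the characteristic function of $\mathcal B$. The inequality with $p=0$ then gives $n<\infty$.

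Let $|eQ|>1/2$, and take $\psi=r^{-1/2}\chi(\ln(r/r_0))$ with $\chi$ real and compactly supported. As $r_0\to\infty$,
$$
E[\psi]\to4\pi\int\big[\chi'^2-(e^2Q^2-\tfrac14)\chi^2\big]d\tau .
$$
This is negative for a sufficiently wide $\chi$. A rapidly increasing sequence of $r_0$ gives infinitely many such functions with disjoint supports, so $n=\infty$.

\medskip
\noindent{\bf Absence of real frequencies:} We claim that $P(\omega)$ is injective for real $\omega\ne0$. Outside $\mathcal B$, the equation $P(\omega)\psi=0$ has the form
$$
-\partial_i(a^{ij}\partial_j\psi)=(\omega^2+V+W)\psi .
$$
The coefficients are real, $W=O(r^{-3})$, and $a^{ij}-\delta^{ij}$ and $V$ are $O(r^{-1})$ in the sense of Eq.~(\ref{falloff}). By the long-range Rellich-Kato theorem~\cite{kato}, a square-integrable solution of such an equation vanishes outside a ball.

We now use unique continuation, which holds for second-order elliptic equations with Lipschitz leading coefficients and bounded potential~\cite{aks}. It carries the vanishing of $\psi$ up to a shell. The trace of $\psi$ on that shell is then zero, so the $\delta$ term drops out of the equation and the vanishing continues across the shell. After finitely many steps we find $\psi=0$.

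\medskip
\noindent{\bf Upper bound:} Every $\Phi\in\mathcal G$ decays as $t\to-\infty$ and thus has zero total energy:
\begin{equation}
E[\Phi(0)]=-\|\partial_t\Phi(0)\|^2 .
\label{neutral}
\end{equation}
Suppose that $\partial_t\Phi(0)=0$. Applying Eq.~(\ref{neutral}) successively to $\partial_t\Phi,\partial_t^2\Phi,\ldots\in\mathcal G$, we see that all time derivatives vanish at $t=0$. Then $\Phi$ is constant in time, and hence zero. So $E[\Phi(0)]<0$ for every nonzero $\Phi\in\mathcal G$, and $\mathcal N\le n$.

\medskip
\noindent{\bf Lower bound for finite $n$:} Let $\Pi$ project onto the negative eigenspaces of $H$. Put $J=1-2\Pi$ and $B=|H|^{1/2}$, so that $H=BJB$. On $\mathcal H\oplus\mathcal H$ define
\begin{equation}
\mathcal A=\begin{pmatrix}0&JB\\B&2K\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}\Pi&0\\0&0\end{pmatrix},
\end{equation}
with $D(\mathcal A)=D(B)\oplus D(B)$.

We use Langer's extension of Pontryagin's invariant subspace theorem~\cite{langer}. Let $\Lambda$ be an orthogonal projection such that $(1-2\Lambda)\mathcal A$ is self-adjoint, $\mathrm{Ran}\,\Lambda\subset D(\mathcal A)$, and $\Lambda\mathcal A(1-\Lambda)$ is compact. The theorem states that $\mathcal A$ has an invariant subspace $\mathcal L\subset D(\mathcal A)$ that is the graph of a contraction from $\mathrm{Ran}\,\Lambda$ to its orthogonal complement. Moreover, the spectrum of $T\equiv\mathcal A|_{\mathcal L}$ lies in the closed upper half plane.

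The hypotheses hold here, because $K$ is bounded and $\Lambda\mathcal A(u_1,u_2)=(-B\Pi u_2,0)$, where $B\Pi$ is compact with singular values $|\lambda_j|^{1/2}$. Thus $\dim\mathcal L=n$, whether finite or not, and
\begin{equation}
\|u\|\le\sqrt2\,\|\Pi u_1\|\quad\text{for }u=(u_1,u_2)\in\mathcal L .
\label{graph}
\end{equation}
In particular, $T$ is compact, and its singular values obey
\begin{equation}
\sigma_j(T)\le\sqrt2\,|\lambda_j|^{1/2}.
\label{sv}
\end{equation}

For $u\in\mathcal L$ and $v=(T-\omega)u$, we have $JBu_2=\omega u_1+v_1\in D(B)$. Hence $u_2\in D(H)$, and eliminating $Bu_1$ gives
\begin{align}
P(\omega)u_2&=Bv_1+\omega v_2,
\label{id1}\\
\omega\,\Pi u_1&=-B\Pi u_2-\Pi v_1 .
\label{id2}
\end{align}
Setting $v=0$ and using the absence of real frequencies, we see that $T$ has no nonzero real eigenvalue.

Zero is not an eigenvalue either. If $Tu=0$, then $Bu_2=0$ and $Bu_1=-2Ku_2$, so that $\langle u_2,Ku_2\rangle=0$. In case (i) this implies $Ku_2=0$. In case (ii), $Hu_2=0$ already implies $u_2=0$. In both cases $Bu_1=0$, so $\Pi u_1=0$, and $u=0$ by Eq.~(\ref{graph}).

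All eigenvalues of $T$ thus have $\mathrm{Im}\,\omega>0$. If $u$ is a linear combination of generalized eigenvectors, the second component of $e^{-iTt}u$ solves Eq.~(\ref{wave}) and lies in $\mathcal G$. This map is injective: if the second component vanishes identically, the first is constant and decays as $t\to-\infty$. Therefore
\begin{equation}
\mathcal N\ge\#\{\text{eigenvalues of }T\},
\label{lower}
\end{equation}
counted with algebraic multiplicity. For finite $n$ this gives $\mathcal N\ge n$.

\medskip
\noindent{\bf Lower bound for infinite $n$:} A compact injective operator on an infinite-dimensional space may have no eigenvalues at all, so a further argument is needed. We adapt the Phragm\'en-Lindel\"of method that Keldysh introduced for completeness problems~\cite{gk}. The required estimate comes from the sign of the Coulomb potential.

On the ray $\omega=(-1+i)\epsilon$, $\epsilon>0$, we have
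\begin{equation}
\mathrm{Im}\langle\psi,P(\omega)\psi\rangle
=2\epsilon\langle\psi,K\psi\rangle+2\epsilon^2\|\psi\|^2 .
\label{imag}
\end{equation}
We claim that, for all small $\epsilon$ and all $\psi\in D(H)$,
\begin{equation}
\|P(\omega)\psi\|\ge\epsilon^2\|\psi\| .
\label{ray}
\end{equation}
In case (i) this is immediate from Eq.~(\ref{imag}).

In case (ii), $n=\infty$ forces $eQ>0$, so $K\ge c/(1+r)$ outside $\mathcal B$. Suppose that Eq.~(\ref{ray}) fails for a sequence $\psi_k$ with $\epsilon_k\to0$. Equation~(\ref{imag}) gives $2\langle\psi_k,K\psi_k\rangle+\epsilon_k\|\psi_k\|^2<0$, whence
$$
c\,\|(1+r)^{-1/2}\psi_k\|^2+\epsilon_k\|\psi_k\|^2\le C\|\psi_k\|^2_{L^2(\mathcal B)} .
$$
Normalize $\|\psi_k\|_{L^2(\mathcal B)}=1$. Then $\|\psi_k\|=O(\epsilon_k^{-1/2})$, and so $H\psi_k\to0$ in $\mathcal H$. The sequence is bounded in $L^2_{\rm loc}$. Testing $H\psi_k$ against $\chi^2\psi_k$, with $\chi$ a cutoff, shows that it is also bounded in $H^1_{\rm loc}$. A subsequence thus converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limit is a static solution with $\|\psi\|_{L^2(\mathcal B)}=1$ and $\|(1+r)^{-1/2}\psi\|<\infty$. This contradicts (ii) and proves Eq.~(\ref{ray}).

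Now suppose that $n=\infty$ but $\mathcal N<\infty$. By Eq.~(\ref{lower}), $T$ has finitely many eigenvalues $\omega_1,\dots,\omega_m$. For $v\in\mathcal L$, the second component of $Tv$ is $Bv_1+2Kv_2$, so $\|Bv_1\|\le C\|v\|$. Let $u=(T-\omega)^{-1}v$, with $\omega$ on the ray and $\epsilon$ small. Equations~(\ref{id1}) and~(\ref{ray}) give $\|u_2\|\le C\epsilon^{-2}\|v\|$. Equations~(\ref{id2}) and~(\ref{graph}) then give $\|u\|\le C\epsilon^{-3}\|v\|$. In terms of $z=1/\omega$,
\begin{equation}
\|(1-zT)^{-1}\|\le C|z|^2
\label{resolvent}
\end{equation}
as $z\to\infty$ along a fixed ray.

By Eqs.~(\ref{summable}) and~(\ref{sv}), $\sum_j\sigma_j(T)^{1/4}<\infty$. For a trace-class operator, the determinant $\det(1-zT)$ is the product of $1-z\omega_j$ over its eigenvalues. Furthermore, the function
$$
\mathcal R(z)\equiv\det(1-zT)\,(1-zT)^{-1}
$$
is entire, with $\|\mathcal R(z)\|\le\prod_j[1+|z|\sigma_j(T)]$ (Ref.~\cite{gk}, Chap.~V, Theorem~5.1). In our case the determinant is a polynomial of degree $m$, and $\|\mathcal R(z)\|\le\exp(C|z|^{1/4})$.

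Subtract from $\mathcal R$ its Taylor polynomial of degree $m+1$ and divide by $z^{m+2}$. The result is entire, of order at most $1/4$, and bounded on a ray by Eq.~(\ref{resolvent}). By the Phragm\'en-Lindel\"of theorem, an entire function of order less than $1/2$ that is bounded on a ray is constant. Hence $\mathcal R$ is a polynomial. Its Taylor coefficient of order $m+3$ vanishes, that is,
$$
T^3\prod_{j=1}^m(T-\omega_j)=0 .
$$
Since $T$ is injective, $\prod_j(T-\omega_j)=0$. Since $T$ is compact and all $\omega_j\neq0$, expanding this product shows that the identity of $\mathcal L$ is compact. This contradicts $\dim\mathcal L=\infty$. Thus $\mathcal N=\infty$, and the theorem is proved.

\section{Awaking the vacuum with spherical shells}
\label{sec:shells}

For a spherical shell, set $a\equiv eQ\ge0$. All the operators above commute with rotations, so the proof applies separately to each spherical harmonic. Hence $\mathcal N=\sum_l(2l+1)n_l$, where $n_l$ is the Morse index of the radial problem. Outside the shell the radial function satisfies
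\begin{equation}
(\Delta F')'+\left[\frac{(\omega r-a)^2}{f}-l(l+1)\right]F=0 .
\label{radial}
\end{equation}
At the shell, $F$ is continuous and
\begin{equation}
sF'(\mathsf R^+)-F'(\mathsf R^-)=\xi\gamma F(\mathsf R).
\label{junction}
\end{equation}

By Sturm's oscillation theorem~\cite{weidmann}, $n_l$ is the number of zeros in $r>0$ of the solution with $\omega=0$ that is regular at the origin. (The jump~(\ref{junction}) can be absorbed by multiplying $F$ by a positive function with a kink.) Inside the shell this solution is the spherical Bessel function $j_l(ar/s\mathsf R)$, or $r^l$ if $a=0$. At infinity, the static solutions behave as $r^{-1/2\pm\mu}$, where
$$
\mu\equiv\sqrt{(l+1/2)^2-a^2}.
$$

\medskip
\noindent{\bf Case $a\le l+1/2$:} Let $G_l$ be the static exterior solution with $G_l\sim r^{-1/2-\mu}$. It is real. Put $\kappa=\sqrt{M^2-Q^2}$ and $\mathsf R_{1,2}=M\mp\kappa$. For $\kappa\neq0$, the static equation has three regular singular points, $\infty$, $\mathsf R_1$ and $\mathsf R_2$, with exponents $1/2\pm\mu$, $\pm ia\mathsf R_1/2\kappa$ and $\pm ia\mathsf R_2/2\kappa$. Therefore, with $b\equiv1/2+\mu$ and $X\equiv2\kappa/(r-\mathsf R_1)$,
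\begin{align}
G_l={}&(r-\mathsf R_1)^{-b}(1-X)^{ia\mathsf R_2/2\kappa}
\nonumber\\
&\times{}_2F_1\big(b+ia,\;b+iaM/\kappa;\;2b;\;X\big).
\label{Gl}
\end{align}
For $|Q|>M$, $\kappa$ is imaginary, and the right-hand side is continued analytically inward from $r=\infty$. For $|Q|=M$, the limit $\kappa\to0$ gives
\begin{equation}
G_l=\frac{e^{-iaM/(r-M)}}{(r-M)^{b}}\,
{}_1F_1\Big(b+ia;\,2b;\,\frac{2iaM}{r-M}\Big).
\end{equation}

Let $Z_l^-$ and $Z_l^+$ be the numbers of zeros of the interior solution in $(0,\mathsf R)$ and of $G_l$ in $(\mathsf R,\infty)$. Define
\begin{equation}
D_l\equiv2\xi(2-s-w)+\frac as\,\frac{j_l'(a/s)}{j_l(a/s)}
-s\mathsf R\,\frac{G_l'(\mathsf R)}{G_l(\mathsf R)},
\label{Dl}
\end{equation}
where the middle term means $l$ if $a=0$. We set $D_l=-\infty$ if the interior solution or $G_l$ vanishes at $\mathsf R$. Then the number of growing modes for each harmonic of degree $l$ is
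\begin{equation}
n_l=Z_l^-+Z_l^++
\begin{cases}1,&D_l<0,\\0,&D_l\ge0.\end{cases}
\label{nl}
\end{equation}

To see this, let $F$ be the regular static solution. If $F\propto G_l$ outside the shell, Eq.~(\ref{nl}) is immediate. Otherwise $(F/G_l)'$ is a nonzero constant times $1/(\Delta G_l^2)$. So $F/G_l$ is monotonic between the zeros of $G_l$, and it diverges at each of them and at infinity. Each of the $Z_l^+$ zeros of $G_l$ is thus followed by exactly one zero of $F$.

There remains the interval from $\mathsf R$, inclusive, to the first of those zeros, or to infinity if there is none. It contains one zero of $F$ if $F$ or $G_l$ vanishes at $\mathsf R$. If neither does, it contains one precisely when $|F/G_l|$ initially decreases. By Eq.~(\ref{junction}), $s\mathsf R\,(\ln|F/G_l|)'=D_l$ at $\mathsf R^+$. This proves Eq.~(\ref{nl}).

\medskip
\noindent{\bf Case $a>l+1/2$:} Now $\mu=i\nu$ with $\nu>0$. The static solutions oscillate, so $n_l=\infty$. We show that there is a sequence of growing modes with
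\begin{gather}
\omega_j=\Omega_l\,e^{-\pi j/\nu}\,e^{i\theta_l}\,[1+o(1)],\quad j\to\infty,
\label{tower}\\
\theta_l=\frac\pi2-\frac1{4\nu}\ln\frac{\cosh\pi(a+\nu)}{\cosh\pi(a-\nu)}.
\label{angle}
\end{gather}
Here $0<\theta_l<\pi/2$, because $|(\ln\cosh)'|<1$. The geometry and $\xi$ enter only through the constant $\Omega_l>0$. This is the curved-spacetime counterpart of the tower of Ref.~\cite{aharony}.

For the regular solution of Eq.~(\ref{radial}), put $v=r^{1/2}F$ and $q=r^{-1/2}\Delta F'+v/2$. As long as $|\omega|r$ is bounded,
$$
r\frac{d}{dr}(v,q)=(q,-\nu^2v)+O(r^{-1}+|\omega|r)(|v|+|q|).
$$
For $\omega=0$ the error is integrable in $\ln r$. After normalization, we then have $v=\cos(\nu\ln r+\delta)+o(1)$ with real $\delta$.

Now put $\epsilon_j=e^{-\pi j/\nu}$, $\omega=\epsilon_j\zeta$ and $x=\epsilon_jr$, with $\zeta$ in a compact subset of the upper half plane. By Gronwall's inequality, $(v,q)$ departs from a free oscillation by $O(r_0^{-1}+x_0)$ on $r_0\le r\le x_0/\epsilon_j$. Let $j\to\infty$, and afterwards $r_0\to\infty$ and $x_0\to0$. It follows that $(-1)^jv$ converges with its derivative, locally uniformly in $(x,\zeta)$, to $x^{1/2}F_\infty$. Here $F_\infty$ solves
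\begin{equation}
(x^2F')'+[(\zeta x-a)^2-l(l+1)]F=0
\label{flat}
\end{equation}
and $x^{1/2}F_\infty=\cos(\nu\ln x+\delta)+o(1)$ as $x\to0$.

Next consider the decaying solution on $x\ge x_1$, with $x_1$ large. Multiply the quadratic form of the rescaled Eq.~(\ref{radial}) by $i\zeta^*$. We have $\mathrm{Re}(i\zeta^*)=\mathrm{Im}\,\zeta$ and $\mathrm{Re}(-i\zeta^*\zeta^2)=|\zeta|^2\,\mathrm{Im}\,\zeta$. So the real part of the form is at least $c\int x^2(|F'|^2+|F|^2)dx$, uniformly in $\zeta$ and in large $j$. Also, $f\to1$ uniformly on $x\ge x_1$. By the Lax-Milgram lemma, the finite-energy solution with $F(x_1)=1$ is unique, is analytic in $\zeta$, and converges to that of Eq.~(\ref{flat}). The latter is proportional to $W_{-ia,i\nu}(-2i\zeta x)/x$, where $W$ is the Whittaker function.

The Wronskian of the regular and decaying solutions, so normalized, therefore converges locally uniformly in $\zeta$. By the connection formula for $W$ (Ref.~\cite{dlmf}, Sec.~13.14), its limit vanishes exactly when
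$$
(-2i\zeta)^{2i\nu}=e^{2i\delta}\,
\frac{\Gamma(2i\nu)\,\Gamma(\frac12+ia-i\nu)}{\Gamma(-2i\nu)\,\Gamma(\frac12+ia+i\nu)} .
$$
Since $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$, the modulus of this equation says that $\arg\zeta=\theta_l$. Its phase fixes $|\zeta|$ up to powers of $e^{\pi/\nu}$; let $\Omega_l$ be one such value. Hurwitz's theorem now gives Eq.~(\ref{tower}).

\medskip
\noindent{\bf Stability diagram:} The radial energy increases with $l$, so stability is decided by $l=0$. By Eq.~(\ref{nl}), the field is stable if and only if
\begin{equation}
\begin{gathered}
|eQ|\le\tfrac12,\qquad|eQ|<\pi s,\\
G_0>0\ \text{on }[\mathsf R,\infty),\qquad D_0\ge0 .
\end{gathered}
\label{stable}
\end{equation}

The constant $1/2$ in the counting theorem cannot be lowered. Indeed, fix $\xi$ and $a\le1/2$, and let $M/\mathsf R$ and $Q/\mathsf R$ tend to zero. The Frobenius series of $r^bG_0$ tends to $1$ uniformly on $r\ge\mathsf R$, and $D_0\to a\cot a-1/2+\mu>0$. Such shells are therefore stable.

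Compact shells, on the other hand, can be unstable at arbitrarily small $|eQ|$. Take $|Q|=M$, so that $w=1$ and $s=1-M/\mathsf R$. This shell is made of dust and satisfies the weak, strong and dominant energy conditions. By Eq.~(\ref{stable}) it is unstable for {\em every} $\xi$ as soon as
\begin{equation}
1-M/\mathsf R\le|e|M/\pi .
\label{dust}
\end{equation}
This can be arranged for any $e\neq0$.

\medskip
\noindent{\bf Neutral field:} For $e=0$ we have $G_0=\int_r^\infty dr/\Delta$. Using Eq.~(\ref{sw}), the criterion~(\ref{stable}) becomes
\begin{gather}
2\xi\,(w+s-2)\,g(w)\le1,
\label{neutralcrit}\\
g(w)\equiv\int_0^\infty\frac{dy}{y^2+2wy+1}.
\nonumber
\end{gather}
Its boundary reproduces the three thresholds found in Ref.~\cite{santiago} for $|Q|<M$, $|Q|=M$ and $|Q|>M$.

Impose the dominant energy condition, and first let $\xi\ge0$. Equation~(\ref{dec}) gives $2(w+s-2)\le w-1$ and $w<3$. Hence Eq.~(\ref{neutralcrit}) holds if $w\le1$. For $w=\cosh\eta>1$ we have $g=\eta/\sinh\eta$, and so
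$$
2(w+s-2)g(w)\le\eta\tanh(\eta/2)<\sqrt2\ln(1+\sqrt2).
$$
The last bound is the value at $w=3$ of the increasing function $\eta\tanh(\eta/2)$. It is approached along $w=3-2s$ as $s\to0$. These shells exist for $s\le1/5$, since $Q^2/\mathsf R^2=(1-s)(1-5s)$.

Now let $\xi<0$. Along $w=2s-1$, which also satisfies Eq.~(\ref{dec}), $(2-s-w)g(w)\to\infty$ as $s\to0$. Some of these shells are therefore unstable.

Combining this with Eq.~(\ref{dust}), we conclude that {\em the field is stable on every spherical shell obeying the dominant energy condition if and only if}
\begin{equation}
e=0\quad\text{and}\quad
0\le\xi\le\frac{1}{\sqrt2\,\ln(1+\sqrt2)}\approx0.802 .
\label{window}
\end{equation}
If only shells with $|Q|\le M$ are admitted, the lower end of the interval becomes $-1/2$. Indeed, $w\ge1$ gives $(2-s-w)g(w)<1$, and the value $1$ is approached at $w=1$, $s\to0$.

\section{Vacuum fluctuations}
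\label{sec:vacuum}

As for neutral fields~\cite{lv,quant}, each growing mode amplifies quantum fluctuations. Let $P(\omega)\psi=0$ with $\mathrm{Im}\,\omega>0$. Write $\hat\Phi(\chi)=\langle\chi,\hat\Phi\rangle$ for the smeared field operator. The equal-time commutation relations are $[\hat\Phi(\chi),\hat\Phi(\chi')^\dagger]=0$ and $[\partial_t\hat\Phi(\chi),\hat\Phi(\chi')^\dagger]=-i\langle\chi,\chi'\rangle$. Consider
$$
\hat b(t)=\langle\psi^*,(i\partial_t+\omega-2K)\hat\Phi(t)\rangle ,
$$
which is a fixed smearing of the field and its time derivative. Equation~(\ref{wave}) gives $\hat b(t)=e^{-i\omega t}\hat b(0)$. At $t=0$ we have $[\hat b,\hat\Phi(\chi)^\dagger]=\langle\psi^*,\chi\rangle$, which is nonzero for a suitable $\chi$. In every state in which these operators have finite second moments, the Cauchy-Schwarz inequality then gives
\begin{equation}
\big\langle\{\hat b(t),\hat b(t)^\dagger\}\big\rangle\ge
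\frac{|\langle\psi^*,\chi\rangle|^2\;e^{2t\,\mathrm{Im}\,\omega}}
{\big\langle\{\hat\Phi(\chi),\hat\Phi(\chi)^\dagger\}\big\rangle_{t=0}} .
\end{equation}
Thus no such choice of vacuum avoids the growth.

For a charged field the growth separates charge. The imaginary part of $\langle\psi,P(\omega)\psi\rangle=0$ gives $\mathrm{Re}\,\omega=\langle\psi,K\psi\rangle/\|\psi\|^2$. For a spherical shell with $eQ>0$, this implies $0<\mathrm{Re}\,\omega<eQ/\mathsf R$. The charge density of the mode is proportional to $e(\mathrm{Re}\,\omega-K)|\psi|^2$ and integrates to zero. Its sign is opposite to that of $Q$ for $r<eQ/\mathrm{Re}\,\omega$ and equal to it farther out. The instability therefore acts to screen the shell.

\section{Conclusions}
\label{sec:conclusions}

We have shown that, under condition (i) or (ii), each negative direction of the static energy of a massless charged scalar field yields exactly one growing mode. This holds for any curvature coupling and any shape of the horizonless body, and it remains true when there are infinitely many negative directions. In particular, such a body can be stable only if $|eQ|\le1/2$, and this constant is optimal. For spherical shells, Eqs.~(\ref{nl}) and~(\ref{stable}) give the number of modes and the stability region for all $e$, $\xi$, $M/\mathsf R$ and $Q/M$. The protection that the dominant energy condition gives to the conformally coupled field~\cite{santiago} extends exactly to the range~(\ref{window}), and it is lost for every nonzero field charge.

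We have not treated potentials that both change sign and support a static solution of the kind excluded in (ii); for them we have proved only $\mathcal N\le n$. Massive fields, whose real bound states can carry negative energy, and the backreaction of the growing modes are also outside the scope of this work.

\end{document}
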